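\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Critical Stein--Tomas estimates]{Stein--Tomas estimates at the critical exponent for degenerate submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Stein--Tomas inequality at its critical exponent for every analytic graph in $\R^{d+1}$, weighted by the square of the affine density. Any larger power of the density works for all smooth graphs. We also prove the optimal unweighted inequality for smooth submanifolds of dimension $d$ and codimension $m<d/2$ with generic second fundamental form.
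\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $Q=[-1,1]^d$ and let $\phi$ be a smooth $\R^m$-valued function on a neighbourhood of $4Q$. The extension operator of its graph is
$$
Ef(x,t)=\int_Q e^{i(x\cdot\xi+t\cdot\phi(\xi))}f(\xi)\,d\xi,\qquad (x,t)\in\R^d\times\R^m.
$$
Suppose first that $m=1$, and put $K=\det D^2\phi$. If $K$ has no zero, the Stein--Tomas theorem says that $E$ maps $L^2$ to $L^{2(d+2)/d}$. The affine restriction problem asks whether a power of $|K|$ restores this estimate in general; see \cite{KPV,CZ,CKZ,Oberlin}.

\begin{conj}\label{conj}
Let $m=1$. The inequality
\begin{equation}\label{eqn_ST}
\|E(|K|^\gamma f)\|_{L^{2(d+2)/d}(\R^{d+1})}\le C\|f\|_{2}
\end{equation}
holds for $\gamma>\frac1{2(d+2)}$, and also for $\gamma=\frac1{2(d+2)}$ if $\phi$ is real analytic.
\end{conj}

The endpoint value of $\gamma$ corresponds to affine surface measure. The case $d=1$ goes back to Sj\"olin \cite{Sjolin}. Kenig, Ponce and Vega \cite{KPV} obtained such estimates for certain elliptic symbols, and Carbery, Kenig and Ziesler \cite{CKZ} treated homogeneous polynomials in two variables.

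For general surfaces in $\R^3$ the problem has been approached through decoupling. Li and Yang proved decoupling inequalities for mixed-homogeneous polynomials \cite{LY1} and then for all smooth surfaces \cite{LY2}. Li \cite{Li} used decoupling to obtain sharp $L^2$ affine restriction theorems when $d=2$. Degenerate decoupling has since been studied in higher dimensions \cite{LY3}. For saddles, however, the available inequalities are of $\ell^p$ type, as in \cite{BD}, and they do not directly give estimates for $L^2$ data.

The older approach, begun by Sogge and Stein \cite{SS}, is to prove decay of order $|t|^{-d/2}$ for the Fourier transform of a measure damped by $|K|^z$; see also \cite{CDMM,OL}. Decay on the line $\operatorname{Re}z=a$ gives \eqref{eqn_ST} with $\gamma=a/(d+2)$. But $|K|^z$ is not smooth, and its singularity matters in high dimensions. For instance, let $\phi(\xi)=h(|\xi|)$, where $h'\ne0$ and $h''$ has a simple zero at some positive radius. That sphere contributes a term of order $|t|^{-1-\operatorname{Re}z}$ at $x=0$ for general $z$. Thus $a$ must grow linearly with $d$, and the resulting $\gamma$ does not tend to zero.

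\subsection{Main results}
We prove \eqref{eqn_ST} with $\gamma=1/(d+2)$ for analytic $\phi$, in every dimension. Nothing is assumed about the signature of $D^2\phi$ or the zero set of $K$.

\begin{thm}[Main theorem]\label{thm_main}
Let $m=1$, and let $2<q,r<\infty$ satisfy $\frac2q+\frac dr=\frac d2$. Then for every $\gamma>\frac12-\frac1r$,
\begin{equation}\label{eqn_main}
\|E(|K|^\gamma f)\|_{L^q_tL^r_x(\R\times\R^d)}\le C\|f\|_{2}.
\end{equation}
If $\phi$ is real analytic, then \eqref{eqn_main} also holds for $\gamma=\frac12-\frac1r$. If $\phi$ is a polynomial, then $C$ depends on $\phi$ only through its degree and a bound for its coefficients.
\end{thm}

{\it Remark.} When $q=r=2(d+2)/d$ we have $\frac12-\frac1r=\frac1{d+2}$. So the Lebesgue exponent is optimal, but the power of $|K|$ is twice the conjectured one. \emph{We do not prove Conjecture \ref{conj}.} Section \ref{sec_limit} shows that the factor $2$ cannot be removed by sharpening our oscillatory integral estimate.

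For mixed-homogeneous polynomials there is a global version.

\begin{cor}\label{cor_mixed}
Let $\delta_\rho\xi=(\rho^{a_1}\xi_1,\dots,\rho^{a_d}\xi_d)$ with all $a_j>0$, and let $\phi$ be a real polynomial with $\phi(\delta_\rho\xi)=\rho\phi(\xi)$ for $\rho>0$. Let $q,r$ be as in Theorem \ref{thm_main}. Put $\gamma=\frac12-\frac1r$, $a=\sum a_j$, $N(\xi)=\max|\xi_j|^{1/a_j}$ and $W=|K|^\gamma N^{-\gamma(d-2a)/2}$. Then for $f\in C_c^\infty(\R^d\setminus\{0\})$,
$$
\Big\|\int_{\R^d}e^{i(x\cdot\xi+t\phi(\xi))}W(\xi)f(\xi)\,d\xi\Big\|_{L^q_tL^r_x}\le C\|f\|_2.
$$
\end{cor}

In higher codimension the method gives optimal estimates without a weight. For $\theta\in S^{m-1}$ put
$$
\phi_\theta=\theta\cdot\phi,\qquad K(\xi,\theta)=\det D^2\phi_\theta(\xi).
$$
Testing on the indicator of a small ball shows that $E:L^2\to L^p$ requires $p\ge2+4m/d$. Degeneracy is now often unavoidable. For example, if $d$ is odd and $m\ge2$, then $K(\xi,\cdot)$ is an odd function on a connected sphere, so it has a zero.

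For \emph{quadratic} $\phi$, Christ \cite{Christ} and Mockenhaupt \cite{Mock} nevertheless reached the exponent $2+4m/d$, under conditions that amount to integrability of $|K|^{-m/d}$, or a slightly worse power, in $\theta$. In that case the kernel is an explicit Gaussian and the zeros of $K$ do not depend on $\xi$. We allow any smooth $\phi$, and require twice the integrability exponent.

\begin{thm}\label{thm_codim}
Suppose that for some $s>2m/d$,
\begin{equation}\label{eqn_hyp}
\sup_{\xi\in2Q}\int_{S^{m-1}}|K(\xi,\theta)|^{-s}\,d\theta<\infty.
\end{equation}
Then $E$ is bounded from $L^2(Q)$ to $L^p(\R^{d+m})$ if and only if $p\ge2+4m/d$.
\end{thm}

\begin{cor}\label{cor_generic}
Let $2m<d$. There is an open set $\mathcal U$ of full measure in the space of $m$-tuples of real symmetric $d\times d$ matrices with the following property. If $(D^2\phi_1,\dots,D^2\phi_m)(\xi_0)\in\mathcal U$, then $\|Ef\|_{2+4m/d}\le C\|f\|_2$ for all $f$ supported in a small enough neighbourhood of $\xi_0$.
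\end{cor}

\subsection{Main ingredients of proof}
For $|t|\sim T$, integration by parts at the scale $T^{-1/2}$ bounds the kernel by the measure of a set of the form $\{|\nabla\phi-v|\lesssim T^{-1/2}\}$. A change of variables then costs one factor $|K|^{-1}$. This idea is due to Alazard, Burq and Zuily \cite{ABZ}; see also Oh and Lee \cite{OL}. It needs an amplitude that is smooth at the scale $T^{-1/2}$, which a power of $|K|$ is not.

We therefore replace $|K|$ by a regularization $R_T$ that is smooth at this scale and \emph{decreases} to $|K|$ as $T\to\infty$. Changing the weight with the time separation creates error terms. By monotonicity they all have the favourable sign, provided that the time cutoffs are positive definite.

Such a cutoff cannot equal $1$ near the origin. Hence the piece at scale $T$ also lives on $|t|\ll T$, where $R_T$ is too rough, and it is only of size $t^2/T^2$ there. In high dimensions this does not compensate for the loss in our $L^1\to L^\infty$ bound. It does compensate in the $L^{r'}\to L^r$ bound, so we interpolate each piece before summing.

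In higher codimension we decompose according to the size of $R_T(\xi,t/|t|)$. The $L^2$ bound for each piece is computed for fixed $\xi$, so the zero set of $K$ may move with $\xi$.

{\it Outline of the paper.} Section \ref{sec_notation} fixes notation. Sections \ref{sec_reg} and \ref{sec_disp} introduce $R_T$ and prove the oscillatory integral estimate. Sections \ref{sec_hyper} and \ref{sec_codim} treat hypersurfaces and higher codimension, respectively. The appendix contains two geometric lemmas.

\section{Notation}\label{sec_notation}
\begin{enumerate}
\item We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $\phi$, the dimensions, the fixed exponents and the order of any derivative involved. It never depends on $T,\sigma,\theta,x$ or $t$.
\item The letter $T$ ranges over $\{1,2,4,\dots\}$, and $\langle V\rangle=(1+|V|^2)^{1/2}$.
\item We fix $\chi\in C_c^\infty((-2,2)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $Q$.
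\item The Fourier transform is $\widehat g(\zeta)=\int e^{-iy\cdot\zeta}g(y)\,dy$, and $g_t=g(\cdot,t)$. The derivatives $\partial^\alpha$ act on $\xi$.
\end{enumerate}

\section{Preliminaries}\label{sec_reg}

\subsection{Multiplicity of the gradient map}
For $\eps\ge0$ define
$$
M_\eps=\sup_{\theta\in S^{m-1},\ v\in\R^d}\ \sum_{\substack{\xi\in3Q:\ \nabla\phi_\theta(\xi)=v\\ K(\xi,\theta)\ne0}}|K(\xi,\theta)|^\eps.
$$
The next lemma is proved in the appendix.

\begin{lem}\label{lem_mult}
We have $M_\eps<\infty$ for every $\eps>0$. If $\phi$ is real analytic, then $M_0<\infty$. If $\phi$ is a polynomial of degree at most $k$, then $M_0\le k^d$.
\end{lem}

\subsection{The regularized determinant}
Define
\begin{equation}\label{eqn_R}
R_T(\xi,\theta)=\Big(T^{-d-1}+\sum_{|\beta|\le d}T^{-|\beta|}\,|\partial^\beta K(\xi,\theta)|^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem_R}
The following hold for $\xi\in2Q$ and $\theta\in S^{m-1}$.
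\begin{enumerate}
\item $|K|\le R_{2T}\le R_T\lesssim1$.
\item $|\partial^\alpha R_T|\lesssim T^{|\alpha|/2}R_T$ for every $\alpha$.
\item For every fixed $a\ge1$,
$$
R_T(\xi,\theta)^a\lesssim T^{d/2}\int_{|\zeta-\xi|\le T^{-1/2}}|K(\zeta,\theta)|^a\,d\zeta+T^{-d/2}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear from the definition.

For (2), put $u_\beta=T^{-|\beta|/2}\partial^\beta K$. If $|\beta|\le d$, then $|u_\beta|\le R_T$. If $|\beta|>d$, then $|u_\beta|\lesssim T^{-(d+1)/2}\le R_T$. Since $T^{-|\alpha|/2}\partial^\alpha u_\beta=u_{\alpha+\beta}$, the Leibniz rule gives $|\partial^\alpha(R_T^2)|\lesssim T^{|\alpha|/2}R_T^2$. The chain rule now gives (2).

For (3), let $P(y)=\sum_{|\beta|\le d}u_\beta(\xi)y^\beta/\beta!$. By Taylor's theorem,
$$
K(\xi+T^{-1/2}y,\theta)=P(y)+O(T^{-(d+1)/2}),\qquad |y|\le1.
$$
All norms on polynomials of degree at most $d$ are equivalent. Therefore
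$$
R_T(\xi,\theta)^a\lesssim\int_{|y|\le1}|P(y)|^a\,dy+T^{-a(d+1)/2},
$$
and (3) follows from the last two displays.
\end{proof}

\section{The oscillatory integral estimate}\label{sec_disp}

\subsection{The estimate}

\begin{prop}\label{prop_disp}
Let $\eps\ge0$ be such that $M_\eps<\infty$. Let $0<|t|\le T$ and $\theta=t/|t|$. Suppose that $b\in C_c^\infty((-2,2)^d)$ satisfies
\begin{equation}\label{eqn_symbol}
|\partial^\alpha b(\xi)|\le T^{|\alpha|/2}R_T(\xi,\theta)^{1+\eps},\qquad|\alpha|\le d+1.
\end{equation}
Then for all $x\in\R^d$,
\begin{equation}\label{eqn_disp}
\Big|\int e^{i(x\cdot\xi+t\cdot\phi(\xi))}b(\xi)\,d\xi\Big|\lesssim(1+M_\eps)\Big(\frac T{|t|^2}\Big)^{d/2}.
\end{equation}
\end{prop}

\begin{proof}
Write $F(\xi)=x\cdot\xi+t\cdot\phi(\xi)$ and
$$
V=T^{-1/2}\nabla F=T^{-1/2}(x+|t|\nabla\phi_\theta).
$$
Since $|t|\le T$, on $3Q$ we have
\begin{equation}\label{eqn_V}
|\partial^\alpha V|\lesssim T^{1/2}\le T^{|\alpha|/2},\qquad|\alpha|\ge1.
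\end{equation}
The operator $L=\langle V\rangle^{-2}(1-iV\cdot T^{-1/2}\nabla)$ satisfies $Le^{iF}=e^{iF}$. If $c$ is $\langle V\rangle^{-2}$ or $V_j\langle V\rangle^{-2}$, then \eqref{eqn_V} gives $|\partial^\alpha c|\lesssim T^{|\alpha|/2}\langle V\rangle^{-1}$ for all $\alpha$. We integrate by parts $d+1$ times with $L$ and use \eqref{eqn_symbol}. This bounds the left side of \eqref{eqn_disp} by a constant times
$$
I=\int_{2Q}\langle V(\xi)\rangle^{-d-1}R_T(\xi,\theta)^{1+\eps}\,d\xi.
$$

By \eqref{eqn_V}, $\langle V(\xi)\rangle$ and $\langle V(\zeta)\rangle$ are comparable when $|\xi-\zeta|\le T^{-1/2}$. Lemma \ref{lem_R}(3) and Fubini's theorem thus give
$$
I\lesssim\int_{3Q}\langle V(\zeta)\rangle^{-d-1}|K(\zeta,\theta)|^{1+\eps}\,d\zeta+T^{-d/2}.
$$
The map $\zeta\mapsto v=\nabla\phi_\theta(\zeta)$ has Jacobian $|K(\zeta,\theta)|$. By the area formula, the last integral is at most
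$$
M_\eps\int_{\R^d}\big\langle T^{-1/2}(x+|t|v)\big\rangle^{-d-1}\,dv\lesssim M_\eps\Big(\frac{T^{1/2}}{|t|}\Big)^d.
$$
Finally, $T^{-d/2}\le(T/|t|^2)^{d/2}$.
\end{proof}

\subsection{Sharpness}\label{sec_limit}
When $d\ge2$, the power $1+\eps$ in \eqref{eqn_symbol} cannot be replaced by any $a\in[0,1)$. Put $u=\xi_2-\xi_1^2$ and consider the mixed-homogeneous polynomial
$$
\phi(\xi)=u^2+\xi_3^2+\dots+\xi_d^2.
$$
Then $K=-2^{d+1}u$, so $R_T\gtrsim T^{-1/2}$. Take a nonzero bump function $\beta\ge0$ supported close to $0$, and let
$$
b(\xi)=T^{-a/2}\beta(\xi_1)\beta(T^{1/2}u)\prod_{j\ge3}\beta(T^{1/2}\xi_j).
$$
Then $|\partial^\alpha b|\lesssim T^{|\alpha|/2}R_T^a$, and $|T\phi|\le1$ on the support of $b$. Hence $|\int e^{iT\phi}b|\gtrsim T^{-(a+d-1)/2}$. This is $O(T^{-d/2})$ only if $a\ge1$.

\section{Hypersurfaces}\label{sec_hyper}
In this section $m=1$, so $|K|$ and $R_T$ do not depend on $\theta=\pm1$. Define $\eps\ge0$ by
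\begin{equation}\label{eqn_eps}
2\gamma=(1+\eps)\Big(1-\frac2r\Big).
\end{equation}
By Lemma \ref{lem_mult}, $M_\eps<\infty$ in each case of Theorem \ref{thm_main}. Put
$$
a_T=\chi R_T^{2\gamma},\qquad a_\infty=\chi|K|^{2\gamma}.
$$
By duality, it suffices to prove that for $g\in C_c^\infty(\R^{d+1})$,
\begin{equation}\label{eqn_dual}
\int a_\infty(\xi)\,|\widehat g(\xi,\phi(\xi))|^2\,d\xi\lesssim\|g\|_{L^{q'}_tL^{r'}_x}^2.
\end{equation}
Let $S_{T,t}$ be the Fourier multiplier operator on $\R^d$ with symbol $a_Te^{it\phi}$.

\subsection{A positive majorant}
Choose a real even $\beta\in C_c^\infty((-\frac12,\frac12))$ with $\|\beta\|_2=1$, and let $\eta=\beta*\beta$. Then $\widehat\eta\ge0$, $\eta(0)=1$ and $\eta'(0)=0$. Define
$$
\psi_1(t)=\eta(t),\qquad\psi_T(t)=\eta(t/T)-\eta(2t/T)\quad(T\ge2).
$$
Each $\psi_T$ is supported in $[-T,T]$, and
\begin{equation}\label{eqn_psi}
|\psi_T(t)|\lesssim t^2/T^2\qquad(T\ge2).
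\end{equation}

\begin{lem}\label{lem_major}
The left side of \eqref{eqn_dual} is at most
$$
(2\pi)^d\sum_T\iint|\psi_T(t-s)|\,|\langle S_{T,t-s}g_s,g_t\rangle|\,ds\,dt.
$$
\end{lem}

\begin{proof}
Put $h_\xi(t)=e^{-it\phi(\xi)}\widehat{g_t}(\xi)$, so that $\int h_\xi(t)\,dt=\widehat g(\xi,\phi(\xi))$. Let
$$
B_T(\xi)=\iint\eta\Big(\frac{t-s}T\Big)h_\xi(s)\overline{h_\xi(t)}\,ds\,dt.
$$
Since $\widehat\eta\ge0$, we have $B_T\ge0$. Since $g$ has compact support, $B_T(\xi)\to|\widehat g(\xi,\phi(\xi))|^2$ uniformly in $\xi$ as $T\to\infty$.

By Lemma \ref{lem_R}(1), $a_T\ge a_{2T}\ge a_\infty$. Thus for every dyadic $T_*\ge1$,
\begin{align*}
a_\infty B_{T_*}&\le a_{T_*}B_{T_*}+\sum_{T<T_*}(a_T-a_{2T})B_T\\
&=a_1B_1+\sum_{2\le T\le T_*}a_T(B_T-B_{T/2})\\
&=\sum_{T\le T_*}\iint\psi_T(t-s)\,a_T\,h_\xi(s)\overline{h_\xi(t)}\,ds\,dt.
\end{align*}
By Plancherel's theorem,
$$
\int a_T(\xi)h_\xi(s)\overline{h_\xi(t)}\,d\xi=(2\pi)^d\langle S_{T,t-s}g_s,g_t\rangle.
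$$
Integrating the inequality in $\xi$ and letting $T_*\to\infty$ proves the lemma.
\end{proof}

\subsection{Estimates at a fixed time}

\begin{lem}\label{lem_fixed}
For $0<|t|\le T$ we have $\|S_{T,t}\|_{L^{r'}\to L^r}\lesssim\min\{1,(T/t^2)^{2/q}\}$.
\end{lem}

\begin{proof}
The symbol is bounded and supported in $2Q$. So $S_{T,t}$ has norm $O(1)$ on $L^2$ and from $L^1$ to $L^\infty$, which gives the first bound.

For the second, consider the analytic family of symbols $\chi R_T^ze^{it\phi}$ with $0\le\operatorname{Re}z\le1+\eps$. When $\operatorname{Re}z=0$, the corresponding operator has norm at most $1$ on $L^2$. When $\operatorname{Re}z=1+\eps$, Lemma \ref{lem_R}(2) gives
$$
|\partial^\alpha(\chi R_T^z)|\lesssim(1+|z|)^{d+1}T^{|\alpha|/2}R_T^{1+\eps},\qquad|\alpha|\le d+1.
$$
By Proposition \ref{prop_disp}, its norm from $L^1$ to $L^\infty$ is then $O((1+|z|)^{d+1}(T/t^2)^{d/2})$. Stein's interpolation theorem and \eqref{eqn_eps} yield
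$$
\|S_{T,t}\|_{L^{r'}\to L^r}\lesssim(T/t^2)^{\frac d2(1-\frac2r)}=(T/t^2)^{2/q},
$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Let $t\ne0$. By \eqref{eqn_psi} and Lemma \ref{lem_fixed},
$$
\sum_T|\psi_T(t)|\,\|S_{T,t}\|_{L^{r'}\to L^r}\lesssim1_{|t|\le1}+\sum_{T\ge|t|}\frac{t^2}{T^2}\Big(\frac T{t^2}\Big)^{2/q}\lesssim|t|^{-2/q},
$$
since $2/q<2$. By Lemma \ref{lem_major}, the left side of \eqref{eqn_dual} is therefore bounded by a constant times
$$
\iint|t-s|^{-2/q}\,\|g_s\|_{r'}\|g_t\|_{r'}\,ds\,dt.
$$
As $2<q<\infty$, the Hardy--Littlewood--Sobolev inequality gives \eqref{eqn_dual}.

The constants depend on $\phi$ only through $M_\eps$ and bounds for finitely many derivatives on $4Q$. With Lemma \ref{lem_mult}, this gives the assertion about polynomials. \qed

\subsection{Proof of Corollary \ref{cor_mixed}}
Write $Uf$ for the integral in the statement. On $\{\frac14\le N\le1\}\subset Q$ the weight $W$ is comparable to $|K|^\gamma$. So Theorem \ref{thm_main} proves the estimate for $f$ supported there.

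Since $K(\delta_\rho\xi)=\rho^{d-2a}K(\xi)$, we have $W(\delta_\rho\xi)=\rho^{\gamma(d-2a)/2}W(\xi)$. Hence
$$
Uf(x,t)=\rho^{a+\gamma(d-2a)/2}\,U(f\circ\delta_\rho)(\delta_\rho x,\rho t).
$$
For $f$ supported in $\{\rho/4\le N\le\rho\}$ this gives $\|Uf\|_{L^q_tL^r_x}\lesssim\rho^\lambda\|f\|_2$, where
$$
\lambda=a+\frac{\gamma(d-2a)}2-\frac ar-\frac1q-\frac a2=0.
$$

Now let $\{\omega_j\}$ be a smooth partition of unity on $\R^d\setminus\{0\}$, generated by the dilations $\delta_{2^j}$ and subordinate to these shells. The Littlewood--Paley inequality for $\delta_\rho$, followed by Minkowski's inequality, gives
$$
\|Uf\|_{L^q_tL^r_x}\lesssim\Big(\sum_j\|U(\omega_jf)\|_{L^q_tL^r_x}^2\Big)^{1/2}\lesssim\|f\|_2.
$$
This proves the corollary. \qed

\section{Higher codimension}\label{sec_codim}
We now prove Theorem \ref{thm_codim}. Necessity was noted in the introduction, and $E:L^2\to L^\infty$ is trivially bounded. So we take $p=2+4m/d$, for which
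\begin{equation}\label{eqn_p}
\frac d2\Big(1-\frac2p\Big)=\frac{2m}p.
\end{equation}
Fix $\eps\in(0,1)$ with $sd>2m(1+\eps)$. By duality, it suffices to show that for $g\in C_c^\infty(\R^{d+m})$,
\begin{equation}\label{eqn_TT}
|\langle k*g,g\rangle|\lesssim\|g\|_{p'}^2,\qquad k(x,t)=\int e^{i(x\cdot\xi+t\cdot\phi(\xi))}\chi(\xi)\,d\xi.
\end{equation}

\subsection{Dyadic decomposition}
Convolution with $k(\cdot,t)$ maps $L^{p'}(\R^d)$ to $L^p(\R^d)$ uniformly in $t$. By Young's inequality in $t$, the part of $k$ with $|t|\le1$ satisfies \eqref{eqn_TT}.

Choose $\omega\in C_c^\infty((\frac12,2))$ with $\sum_{\sigma\in2^{\mathbb Z}}\omega(u/\sigma)=1$ for $u>0$. The rest of $k$ is the sum, over $T\ge2$ and dyadic $\sigma\lesssim1$, of
$$
k_{T,\sigma}(x,t)=1_{T/2<|t|\le T}\int e^{i(x\cdot\xi+t\cdot\phi(\xi))}\,\chi(\xi)\,\omega\Big(\frac{R_T(\xi,t/|t|)}\sigma\Big)\,d\xi.
$$
For a given $g$, only finitely many of these terms contribute to \eqref{eqn_TT}.

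\subsection{Two estimates for each piece}
By Lemma \ref{lem_R}(2), the amplitude of $k_{T,\sigma}$ is $O(\sigma^{-1-\eps})$ times a function satisfying \eqref{eqn_symbol}. Proposition \ref{prop_disp} gives
\begin{equation}\label{eqn_sup}
\|k_{T,\sigma}\|_\infty\lesssim T^{-d/2}\sigma^{-1-\eps}.
\end{equation}
On the support of the amplitude we have $|K|\le R_T\le2\sigma$. Taking the Fourier transform first in $x$, and using \eqref{eqn_hyp}, we get
$$
\|\widehat{k_{T,\sigma}}\|_\infty\lesssim\sup_{\xi\in2Q}\big|\{t:|t|\le T,\ |K(\xi,t/|t|)|\le2\sigma\}\big|\lesssim T^m\sigma^s.
$$
We interpolate these two bounds. By \eqref{eqn_p} the powers of $T$ cancel, and so
\begin{equation}\label{eqn_gain}
|\langle k_{T,\sigma}*g,h\rangle|\lesssim\sigma^\kappa\|g\|_{p'}\|h\|_{p'},\qquad\kappa=\frac{sd-2m(1+\eps)}{d+2m}>0.
\end{equation}

Next, for fixed $t$, convolution with $k_{T,\sigma}(\cdot,t)$ has norm $O(1)$ on $L^2(\R^d)$. Interpolating this with \eqref{eqn_sup} gives
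\begin{equation}\label{eqn_loss}
|\langle k_{T,\sigma}*g,h\rangle|\lesssim\sigma^{-2}T^{-2m/p}\iint_{|t-t'|\le T}\|g_{t'}\|_{p'}\|h_t\|_{p'}\,dt'\,dt.
\end{equation}

\subsection{Summation}
We use the atomic decomposition of Keel and Tao \cite{KT}. Let $G(t)=\|g_t\|_{p'}$ and let $G^*$ be its decreasing rearrangement. For $j\in\mathbb Z$ put
$$
I_j=\{t:G^*(2^{j+1})<G(t)\le G^*(2^j)\},\qquad c_j=2^{j/p'}G^*(2^j),
$$
and $g^j=1_{I_j}(t)g$. Then $g=\sum g^j$, $|I_j|\le2^{j+1}$ and $\|g^j\|_{p'}\lesssim c_j$. Also $\sum c_j^{p'}\lesssim\|g\|_{p'}^{p'}$.

Write $T^m=2^l$. The set of $(t',t)\in I_i\times I_j$ with $|t-t'|\le T$ has measure $O(2^{i+j+l-\max(i,j,l)})$. Put $A=i-l$ and $B=j-l$. Then \eqref{eqn_loss} gives
\begin{align*}
|\langle k_{T,\sigma}*g^i,g^j\rangle|&\lesssim\sigma^{-2}\,2^{(A+B)/p-\max(A,B,0)}c_ic_j\\
&\le\sigma^{-2}\,2^{-\nu(|A|+|B|)}c_ic_j,
\end{align*}
where $\nu=\min\{\frac1p,\frac12-\frac1p\}>0$.

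By \eqref{eqn_gain}, the same quantity is also $O(\sigma^\kappa c_ic_j)$. Take a geometric mean of the two bounds, with a small weight on the first. For some $\nu'>0$ we obtain
$$
|\langle k_{T,\sigma}*g^i,g^j\rangle|\lesssim\sigma^{\kappa/2}\,2^{-\nu'(|i-l|+|j-l|)}c_ic_j.
$$
The sum over $\sigma,l,i,j$ is $O(\sum c_j^2)$. Since $p'<2$, this is $O(\|g\|_{p'}^2)$. This proves \eqref{eqn_TT}, and hence Theorem \ref{thm_codim}. \qed

\subsection{Proof of Corollary \ref{cor_generic}}
Fix $s$ with $2m/d<s<1$. Let $\mathcal U$ be the set of tuples $A$ that have a neighbourhood on which
\begin{equation}\label{eqn_pencil}
A'\longmapsto\int_{S^{m-1}}|\det(\theta\cdot A')|^{-s}\,d\theta
\end{equation}
is bounded. This set is open by definition, and it has full measure by Lemma \ref{lem_generic} below.

If $D^2\phi(\xi_0)\in\mathcal U$, then $\rho^{-2}\phi(\xi_0+\rho\xi)$ satisfies \eqref{eqn_hyp} for small $\rho>0$. We apply Theorem \ref{thm_codim} to this function and scale back. \qed

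\section{Appendix}

\subsection{Counting nondegenerate critical points}
We use polynomial approximation and B\'ezout's theorem, in the manner of Yomdin \cite{Yomdin}.

\begin{proof}[Proof of Lemma \ref{lem_mult}]
The points counted by $M_0$ are nondegenerate, hence isolated, solutions of $\nabla\phi_\theta=v$. For polynomials, the bound is B\'ezout's theorem. For analytic $\phi$, the set
$$
\{(\theta,v,\xi):\theta\in S^{m-1},\ \xi\in3Q,\ \nabla\phi_\theta(\xi)=v\}
$$
is compact and semianalytic. By Gabrielov's theorem (see \cite[Section 3]{BM}), the number of connected components of its fibre over $(\theta,v)$ is bounded uniformly in $(\theta,v)$.

Now let $\phi$ be smooth. Fix an integer $n\ge4$ with $3d/n<\eps$, and put
$$
Z_\sigma=\{\xi\in3Q:\nabla\phi_\theta(\xi)=v,\ |K(\xi,\theta)|\ge\sigma\}.
$$
It suffices to show that $\#Z_\sigma\lesssim\sigma^{-3d/n}$ for all small $\sigma$. Indeed, $K$ is bounded, so we may then sum over the dyadic values of $|K|$.

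Let $\xi\in Z_\sigma$ and $H=D^2\phi_\theta(\xi)$. By Cramer's rule, $\|H^{-1}\|\lesssim\sigma^{-1}$. Hence for a small constant $c>0$ and $\rho=c\sigma$,
$$
\|H^{-1}(D^2\phi_\theta(\zeta)-H)\|\le\tfrac14\qquad\text{when }|\zeta-\xi|\le\rho.
$$
In particular $\nabla\phi_\theta$ is injective on this ball. So the points of $Z_\sigma$ are $\rho$-separated.

Cover $3Q$ by $O(\sigma^{-3d/n})$ cubes $J$ of side $\sigma^{3/n}$ centred in $3Q$. Let $P$ be the Taylor polynomial of $\phi_\theta$ of degree $n+1$ at the centre of $J$. The first and second derivatives of $P-\phi_\theta$ are $O(\sigma^3)$ on $3J$. For $\xi\in Z_\sigma\cap J$, consider the map
$$
\zeta\longmapsto\zeta-H^{-1}(\nabla P(\zeta)-v)
$$
on the closed ball $B(\xi,\rho/3)\subset3J$. Its derivative has norm at most $\frac14+O(\sigma^2)\le\frac12$, and it moves $\xi$ by $O(\sigma^2)\le\rho/6$. It therefore has a fixed point in this ball, which is a nondegenerate solution of $\nabla P=v$.

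These balls are disjoint. By B\'ezout's theorem, $\#(Z_\sigma\cap J)\le n^d$. Summing over $J$ finishes the proof.
\end{proof}

\subsection{Generic systems of quadratic forms}

\begin{lem}\label{lem_generic}
Let $0<s<1$. For almost every $m$-tuple $A$ of symmetric $d\times d$ matrices, the function \eqref{eqn_pencil} is bounded on a neighbourhood of $A$.
\end{lem}

\begin{proof}
Write $\mathrm{Sym}_k$ for the space of real symmetric $k\times k$ matrices. The matrices of corank $k$ form a submanifold of $\mathrm{Sym}_d$. Its tangent space at $B$ consists of the quadratic forms that vanish on $\ker B$.

The map $(A,\theta)\mapsto\theta\cdot A$ is a submersion. By the parametric transversality theorem, for almost every $A$ the map $S^{m-1}\ni\theta\mapsto\theta\cdot A$ is transverse to all these submanifolds. Fix such an $A$. By compactness, it suffices to bound the integral near each $\theta_0\in S^{m-1}$, uniformly for $A'$ near $A$. This is clear if $\theta_0\cdot A$ is invertible.

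Suppose that $\theta_0\cdot A$ has corank $k\ge1$. Choose an orthonormal basis whose last $k$ vectors span its kernel, and write
$$
\theta\cdot A'=\begin{pmatrix}X&Y\\Y^{\mathsf T}&Z\end{pmatrix},\qquad\Sigma(A',\theta)=Z-Y^{\mathsf T}X^{-1}Y\in\mathrm{Sym}_k.
$$
Near $(A,\theta_0)$ the block $X$ is invertible, and $|\det(\theta\cdot A')|$ is comparable to $|\det\Sigma|$. At $(A,\theta_0)$ we have $Y=0$, so $d_\theta\Sigma=d_\theta Z$. This differential is surjective by transversality.

Hence the entries of $\Sigma(A',\cdot)$ can be completed to a coordinate system near $\theta_0$, with bounds uniform for $A'$ near $A$. It remains to check that $|\det\Sigma|^{-s}$ is locally integrable on $\mathrm{Sym}_k$. In terms of eigenvalues, this is the local integrability of
$$
\prod_i|\lambda_i|^{-s}\prod_{i<j}|\lambda_i-\lambda_j|
$$
on $\R^k$, which holds because $s<1$.
\end{proof}

\begin{thebibliography}{99}

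\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{A stationary phase type estimate}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2871--2880.

\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. \textbf{133} (2017), 279--311.

\bibitem{CKZ} A. Carbery, C. E. Kenig and S. N. Ziesler, \emph{Restriction for homogeneous polynomial surfaces in $\R^3$}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2367--2407.

\bibitem{CZ} A. Carbery and S. Ziesler, \emph{Restriction and decay for flat hypersurfaces}, Publ. Mat. \textbf{46} (2002), 405--434.

\bibitem{Christ} M. Christ, \emph{Restriction of the Fourier transform to submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.

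\bibitem{CDMM} M. Cowling, S. Disney, G. Mauceri and D. M\"uller, \emph{Damping oscillatory integrals}, Invent. Math. \textbf{101} (1990), 237--260.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{Li} J. Li, \emph{$L^2$ affine Fourier restriction theorems for smooth surfaces in $\R^3$}, arXiv:2210.15015.

\bibitem{LY1} J. Li and T. Yang, \emph{Decoupling for mixed-homogeneous polynomials in $\R^3$}, arXiv preprint, April 2021.

\bibitem{LY2} J. Li and T. Yang, \emph{Decoupling for smooth surfaces in $\R^3$}, arXiv:2110.08441.

\bibitem{LY3} J. Li and T. Yang, \emph{Decoupling for degenerate hypersurfaces}, arXiv:2507.02134.

\bibitem{Mock} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitation thesis, Universit\"at Siegen, 1996.

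\bibitem{Oberlin} D. M. Oberlin, \emph{A uniform Fourier restriction theorem for surfaces in $\R^d$}, Proc. Amer. Math. Soc. \textbf{140} (2012), 263--265.

\bibitem{OL} S. Oh and S. Lee, \emph{Uniform stationary phase estimate with limited smoothness}, arXiv preprint, 2020.

\bibitem{Sjolin} P. Sj\"olin, \emph{Fourier multipliers and estimates of the Fourier transform of measures carried by smooth curves in $\R^2$}, Studia Math. \textbf{51} (1974), 169--182.

\bibitem{SS} C. D. Sogge and E. M. Stein, \emph{Averages of functions over hypersurfaces in $\R^n$}, Invent. Math. \textbf{82} (1985), 543--556.

\bibitem{Yomdin} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\end{thebibliography}

\end{document}
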